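\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Monochromatic Islands of Four Points in Planar Point Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An island of a planar point set is a subset whose convex hull contains no other point of the set. We prove that every sufficiently large $2$-colored point set in general position has a monochromatic island of four points. In other words, it contains an empty monochromatic convex quadrilateral, or a monochromatic triangle with exactly one interior point, that point having the same color. This settles a problem of Aichholzer, Bergold, Fink, L\"offler, Schnider, and Tkadlec. It also strengthens the theorem that large bichromatic sets contain an empty monochromatic quadrilateral that need not be convex. The proof finds two large mutually avoiding subsets with no point between them, and then studies a binary tree that the coloring forces on one of the two.
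\end{abstract}

\section{Introduction}

Erd\H{o}s and Szekeres \cite{ES} proved that a large enough planar point set in general position (no three points collinear) contains the vertices of a convex $r$-gon. Such a polygon is an $r$-\emph{hole} if no point of the set lies in its interior. Large sets always have $5$-holes \cite{Harborth} and $6$-holes \cite{Gerken,Nicolas}, but by a construction of Horton \cite{Horton} they need not have $7$-holes.

Devillers, Hurtado, K\'arolyi, and Seara \cite{DHKS} asked what remains true when the points are colored and the hole is required to be monochromatic. With three colors, even monochromatic $3$-holes can be avoided. With two colors, they showed that monochromatic $3$-holes are unavoidable and monochromatic $5$-holes are avoidable. They conjectured that every sufficiently large $2$-colored set has a monochromatic $4$-hole. This conjecture is the central open problem on colored holes.

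The known results toward it give up either convexity or emptiness. Aichholzer, Hackl, Huemer, Hurtado, and Vogtenhuber \cite{AHHHV} found an empty monochromatic quadrilateral that may be nonconvex. Cravioto-Lagos et al.\ \cite{CGSU} found a monochromatic convex quadrilateral with at most one interior point. Bhattacharya, Das, Islam, Mohapatra, and Sen \cite{BDIMS} recently combined the two relaxations and bounded the number of interior points for every polygon size and every number of colors. None of these results keeps the other color out of the convex hull of the four vertices.

A subset $I$ of a point set $S$ is an \emph{island} if $S\cap CH(I)=I$, where $CH(I)$ denotes the convex hull of $I$. We call it an $r$-\emph{island} if $|I|=r$. A $3$-island is an empty triangle. A $4$-island is either a $4$-hole or a triangle together with its only interior point. Aichholzer, Bergold, Fink, L\"offler, Schnider, and Tkadlec \cite{garment} call these two shapes a \emph{cravat} and a \emph{skirt}. For various lists of four-point shapes, they studied the number of points that forces an empty monochromatic shape from the list. Its finiteness was left undecided for two lists. The first is the cravat alone, which is the conjecture of \cite{DHKS}. The second is the cravat or the skirt, for which they gave a $2$-colored set of $35$ points with no monochromatic $4$-island. We settle the second case.

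\begin{theorem}\label{thm:main}
Every sufficiently large $2$-colored planar point set in general position contains a monochromatic $4$-island.
\end{theorem}

\begin{remark}
Theorem \ref{thm:main} relates to the earlier results as follows.
\begin{itemize}
\item In the notation of \cite{garment}, it states that $\mathcal G(\mathrm{cravat}\vee\mathrm{skirt})<\infty$. The proof uses compactness and gives no explicit bound.
\item Every simple quadrilateral on a $4$-island is empty. Hence the theorem implies the existence result of \cite{AHHHV}, which reads $\lambda_4^\star(2)=0$ in the notation of \cite{BDIMS}.
\item The number of colors cannot be increased, because of the $3$-colored sets of \cite{DHKS}.
\item The theorem does not prove the conjecture of \cite{DHKS}, since the island need not be in convex position.
\end{itemize}
\end{remark}

Theorem \ref{thm:main} is proved in Section \ref{sec:main}. The proof has two parts.
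\begin{itemize}
\item The first part ignores the colors. We find an island that is the union of two large sets which are mutually avoiding in the sense of Aronov et al.\ \cite{Aronov}. We also arrange that each set, as seen from the other, has a deep pocket. The existence of a mutually avoiding island is an auxiliary step, proved in Section \ref{sec:avoid}. It rests on the sweep tiling and determinant formula from Sarkar's proof of the big-line-big-clique conjecture \cite{Sarkar}, and on the stretching argument that Solan, Solomon, and Weiss \cite{SSW} used for Danzer sets.
\item The second part uses the colors. If there is no monochromatic $4$-island, then one of the two sets shows no blue pair to the other. Sweeping a pocket of that set produces a binary tree in which each point forms a triangle with its two parents, and each such triangle has exactly one blue vertex. We show that this tree can hardly branch, so the pocket cannot be deep.
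\end{itemize}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

All point sets are finite and in general position, and the two colors are red and blue. The intersection of a point set with a convex region is an island, and an island of an island is an island.

\begin{definition}
Disjoint sets $A$ and $B$, each with at least two points, are \emph{mutually avoiding} if no line through two points of one meets the convex hull of the other. They form an \emph{avoiding pair} of $S$ if, in addition, $A\cup B$ is an island of $S$.
\end{definition}

A \emph{terrain} is a point set with distinct $x$-coordinates. We write $u<v$ if $u$ is to the left of $v$. The words ``between'' and ``consecutive'' refer to this order. An increasing sequence of points is a \emph{cap} (a \emph{cup}) if each inner point lies above (below) the segment joining its two neighbors in the sequence. A subset $I$ of a terrain is an \emph{upper island} if no other point lies in $CH(I)$ or vertically above it. Two points \emph{see each other} if they form an upper island.

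Let $o\notin CH(A)$. Choose a line through $o$ that misses $CH(A)$. Send it to infinity by a projective map that turns the segments from $A$ to $o$ into upward vertical rays. The image of $A$ is a terrain, the \emph{view of $A$ from $o$}. It has the same islands as $A$. A set $I$ is an upper island of the view exactly when $I\cup\{o\}$ is an island of $A\cup\{o\}$.

\begin{definition}
Let $\ell$ be a nonvertical line through no point of a terrain. A \emph{pocket} is a maximal run $Q$ of consecutive points below such a line $\ell$, with at least $10$ points above $\ell$ on each side of $Q$. The points immediately before and after $Q$ are its \emph{lids}. The pocket is \emph{deep} if it contains $50$ consecutive points none of which is a vertex of the upper hull of $Q$.
\end{definition}

The theorem follows from two propositions.

\begin{proposition}\label{prop:color}
Let $T$ be a $2$-colored terrain such that
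\begin{itemize}
\item[\rm(T1)] no two blue points see each other,
\item[\rm(T2)] no three red points form an upper island, and
\item[\rm(T3)] there is no monochromatic $4$-island.
\end{itemize}
Then $T$ has no deep pocket.
\end{proposition}

\begin{proposition}\label{prop:pocket}
Every sufficiently large point set has an avoiding pair $(A,B)$ and points $o\in B$, $o'\in A$ such that the view of $A$ from $o$ and the view of $B$ from $o'$ both have a deep pocket.
\end{proposition}

These are proved in Sections \ref{sec:color} and \ref{sec:pocket}. To deduce Theorem \ref{thm:main}, let $S$ be a large $2$-colored set with no monochromatic $4$-island. Take $A,B,o,o'$ from Proposition \ref{prop:pocket}.

We claim that if $A'$ and $B'$ are upper islands of the two views, then $A'\cup B'$ is an island of $S$. Otherwise, by symmetry, some $a\in A\setminus A'$ lies in a triangle with vertices in $A'\cup B'$. If at least two vertices are in $B'$, then some line through $a$ and another point of $A$ meets $CH(B)$, which is impossible. If just one vertex is in $B'$, we may replace it by $o$, because the two points lie on the same side of every line spanned by $A$. So in all remaining cases $a\in CH(A'\cup\{o\})$, a contradiction.

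By the claim, the two views cannot both have two blue points that see each other. Say the view of $A$ satisfies (T1). The set $B$ has a red point, since any four consecutive points of its view form an island. The claim, applied with this single point as $B'$, gives (T2). Condition (T3) holds by assumption. This contradicts Proposition \ref{prop:color}. \hfill$\Box$

\subsection{Proof of Proposition \ref{prop:color}}\label{sec:color}

Throughout this subsection, $T$ satisfies (T1)--(T3).

\subsubsection{Parents and Descendants}

A cup $u,v,w$ is \emph{open} if $v$ sees both $u$ and $w$.

\begin{observation}\label{obs:cup}
Let $u,v,w$ be an open cup. Then exactly one of its points is blue. Moreover, every point to the left of $u$ lies below the line $uv$, and every point to the right of $w$ lies below the line $vw$.
\end{observation}

\begin{proof}
The three points form an upper island and see each other in pairs. So the first statement follows from (T1) and (T2).

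Suppose that some point $y<u$ lies above the line $uv$, and choose $y$ so that $yu$ has the least slope. Then $y$ sees $u$, and any three of $y,u,v,w$ form an open cup. But four points cannot be colored so that each triple has exactly one blue point. The right side is symmetric.
\end{proof}

Fix a pocket $Q$ with line $\ell$. After perturbing $\ell$ and shearing, we may assume that $\ell$ is horizontal and that all points of $T$ have distinct heights. For $z\in T$, let $T_z$ be the set of points at least as high as $z$. It is an upper island, and its consecutive points see each other. We think of the points as being inserted from top to bottom.

The \emph{parents} of a point $v\in Q$ are its two neighbors in $T_v$. Each parent is a lid or a point of $Q$. The \emph{descendants} of $v$ are the other points of $T$ strictly between its parents; they are all lower than $v$. We regard all points of $Q$ as descendants of both lids. Thus $v$ and its descendants are descendants of both parents of $v$.

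\begin{observation}\label{obs:hide}
Let $v$ be a lid or a point of $Q$. If $u$ is a descendant of $v$ and $w\in T$ lies on the other side of $v$, then $v$ is above the segment $uw$. Hence, if $v\notin W\subseteq T$ and all points of $W$ on one side of $v$ are descendants of $v$, then $v\notin CH(W)$.
\end{observation}

\begin{proof}
Say $u<v$. Let $l$ be the left parent of $v$, or the left lid if $v$ is the right lid. Among the points between $l$ and $v$, choose $u'$ so that all the others lie below the line $u'v$. Then $l,u',v$ is an open cup, so $w$ is below the line $u'v$ by Observation \ref{obs:cup}. The point $u$ is on or below this line.
\end{proof}

A point of $Q$ forms an open cup with its parents. So a blue point has two red parents, and a red point has one parent of each color. For a red point $v\in Q$, we name two of its descendants when they exist.
\begin{itemize}
\item The \emph{mate} of $v$ is the highest point between $v$ and its red parent. It is blue.
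\item The \emph{heir} of $v$ is the highest point between $v$ and its blue parent. It is red, and its parents are $v$ and the blue parent of $v$.
\end{itemize}
The \emph{family} of a blue point $b\in Q$ is the set of red points that have $b$ as a parent. Every descendant of $b$ is a member of its family, the mate of a member, or a descendant of such a mate.

\subsubsection{Gaps Between Red Points}

By (T1) and (T2), the set $T_z$ has no two consecutive blue points and no three consecutive red points. By (T1), a red point whose two neighbors in $T_z$ are blue lies above the segment joining them.

Two successive red points $p<t$ of $T_z$ form a \emph{gap} $(p,t)$, which contains at most one blue point. The gap is \emph{vacant} if it contains none. It is \emph{low} if it contains a blue point $c$ below the segment $pt$. In that case $p,c,t$ is an open cup, so Observation \ref{obs:cup} applies to it. The arguments below look at most four red points beyond a lid, and the definition of a pocket guarantees that these points exist.

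\begin{observation}\label{obs:twolow}
Let $(p',p)$ and $(p,t)$ be low gaps of $T_z$, with blue points $c'$ and $c$. Then $c$ is below the line $p'c'$, or $c'$ is below the line $ct$.
\end{observation}

\begin{proof}
One of $c',c$ is above the segment $p't$, since otherwise $\{p',p,t\}$ would violate (T2). Suppose that $c$ is above the line $p'c'$. Then in either case $c$ is above $p't$, so $p'$ is below the line $ct$. As $c'$ is below the segment $p'c$, it is also below the line $ct$.
\end{proof}

\begin{lemma}\label{lem:support}
Let $p<t<w<q$ be successive red points of $T_z$. Suppose that $T_z$ has exactly one blue point $b$ between $t$ and $q$, that $w$ and $q$ are descendants of $b$, and that $w>b$ or $w=z$. Then the gap $(p,t)$ is low. If $w=z$, its blue point lies above the segment $pw$.
\end{lemma}

\begin{proof}
Let $W=\{p,t,w,q\}$. Observation \ref{obs:hide} gives $b\notin CH(W)$. By (T3), the gap $(p,t)$ therefore contains a blue point $c\in CH(W)$.

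The points $w$ and $q$ lie below the line $tb$. For a point to the right of $b$ this follows from Observation \ref{obs:hide}, and if $w<b$, then $w=z$ is the lowest point. Since $c$ and $b$ do not see each other, $t$ is above $cb$. So $c$ is below the line $tb$ as well. If $c$ were above $pt$, then $p$ would also be below the line $tb$. Then $pt$ would be an edge of the upper hull of $W$, contrary to $c\in CH(W)$. Hence the gap is low.

As $c\in CH(W)$, it now lies above $pw$ or above $pq$. If $w=z$, then $w$ is below $pq$, and $c$ is above $pw$ in both cases.
\end{proof}

\subsubsection{The Descendants of an Heir}

In the next two lemmas, $w$ is the heir of a red point $q\in Q$, and $b$ is their blue parent. By symmetry, we assume $b<w<q$.

\begin{lemma}\label{lem:config}
Suppose that $w$ has descendants. Then the highest of them is its mate $m$. Let $p<c<t$ be the three points preceding $b$ in $T_w$. Then $(p,t)$ is a low gap, and
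\[
p,\ c,\ t,\ b,\ w,\ m,\ q
\]
are consecutive in $T_m$. Moreover, $p,c,w,m$ is a cap, and $t$ and $b$ lie above $cw$.
\end{lemma}

\begin{proof}
If the highest descendant of $w$ were its heir $w'$, then $w',w,q$ would be consecutive red points of $T_{w'}$. So it is the mate $m$.

By Lemma \ref{lem:support}, the gap $(p,t)$ is low in $T_w$, and $c$ is above $pw$. The same lemma applies at every moment from the insertion of $w$ until just before that of $m$. It shows that the last two red points before $b$ form a low gap throughout this period. On the other hand, a red point that has just been inserted between $p$ and $b$ forms an open cup with its neighbors. By Observation \ref{obs:cup}, it is not an end of a low gap. Thus no red point is inserted between $p$ and $b$ in this period. No blue point is inserted there either, since no gap there is vacant. Hence the seven points are consecutive in $T_m$.

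By Observation \ref{obs:hide}, $w$ is above $cm$ and $b$ is above $tw$. Finally, $t$ is above the line $pc$ and $w$ is below it, so $t$ is above $cw$.
\end{proof}

The next lemma is the main step of the proof.

\begin{lemma}\label{lem:heir}
An heir has no descendant other than its mate.
\end{lemma}

\begin{proof}
Suppose that $w$ has another descendant, and keep the notation of Lemma \ref{lem:config}. Consider any $T_z\supseteq T_m$ in which the seven points of that lemma are still consecutive. Let $p''<p'<p$ be successive red points of $T_z$. We first prove the following claim.
\begin{quote}
If the gap $(p',p)$ is low, with blue point $c'$, then (i) $c$ is below the line $p'c'$, and (ii) the gap $(p'',p')$ is vacant.
\end{quote}

Suppose (i) fails. By Observation \ref{obs:twolow}, $c'$ is below the line $ct$. Let $W=\{c',c,b,m\}$. The only other points of $T_z$ between $c'$ and $m$ are $p,t,w$. By Observation \ref{obs:cup}, the points $c,b,m$ are below the line $c'p$, so $p\notin CH(W)$. The points $b,m$ are below the line $ct$ by the same observation, and so is $c'$. Hence $t\notin CH(W)$. Observation \ref{obs:hide} gives $w\notin CH(W)$. Thus $W$ is a blue $4$-island, a contradiction.

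Suppose (ii) fails, and let $c''$ be the blue point of the gap $(p'',p')$. By Observation \ref{obs:cup} and (i), both $c''$ and $c$ lie below the line $p'c'$. Both $c'$ and $m$ lie below the line $pc$. Hence $c'',c',c,m$ is a cap. The points $p'$ and $p$ lie above it by (T1), and $t,b,w$ lie above it by Lemma \ref{lem:config}. We again have a blue $4$-island. This proves the claim.

Now work in $T_m$. If the gap $(p',p)$ is low, put $(u,v)=(p'',p')$. Otherwise put $(u,v)=(p',p)$. In the first case $p'',p',c',c,w$ is a cap, by (i) and Observation \ref{obs:cup}. In the second case $p',p,c,w$ is a cap. In both cases the gap $(u,v)$ is not low. It follows that
\begin{equation}\label{eq:redcap}
u,v,w\text{ is a red cap, and all other points of $T_m$ between $u$ and $w$ lie above it.}
\end{equation}
Let $z$ be the highest point of $T\setminus T_m$ between $u$ and $q$. It exists because $w$ has a descendant other than $m$. There are three cases.
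\begin{itemize}
\item \emph{$z$ is red and $z<w$.} Then $z$ is below $uw$, and $\{u,v,w,z\}$ is a red island by \eqref{eq:redcap}.
\item \emph{$z$ is red and $z>w$.} Then $z$ is a descendant of both $w$ and $m$. By Observation \ref{obs:hide}, the sequence $u,v,w,z$ is a cap, and $m$ is above $wz$ if $m<z$. Again $\{u,v,w,z\}$ is a red island.
\item \emph{$z$ is blue.} Then $z$ is inserted into a vacant gap, which can only be $(u,v)$. Apply the claim to $T_z$. If $(u,v)=(p'',p')$, this contradicts (ii). Otherwise $c'=z$ is the lowest point, so it lies below $p'c$. This contradicts (i). \qedhere
\end{itemize}
\end{proof}

\subsubsection{The Structure of Families}

\begin{lemma}\label{lem:family}
Let $b$ be a blue point with both parents in $Q$. Suppose that its family has at least two members, and let $q$ be the highest and $w$ the second highest. Then:
\begin{enumerate}
\item[$(1)$] The parent of $b$ on the side opposite to $q$ has an heir, and this heir has a mate.
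\item[$(2)$] The point $w$ has no mate, and the family has no third member.
\end{enumerate}
\end{lemma}

\begin{proof}
Say $q>b$, and let $t$ be the left parent of $b$. The only points of $T_w$ between $t$ and $q$ are $b$ and $w$. By Lemma \ref{lem:support}, $T_w$ has a low gap $(p,t)$ whose blue point $c$ is above $pw$.

Let $b'$ be the blue parent of $t$. By Lemma \ref{lem:heir}, the only possible points between $t$ and $b'$ are the heir of $t$ and the mate of that heir. Since $t$ has the three descendants $b,w,q$ on its right, we have $b'<t$. Also $c\ne b'$, because Observation \ref{obs:hide} would then put $c$ above $pt$. Hence $p$ is the heir of $t$ and $c$ is the mate of $p$. The points $b',p,c,t$ are consecutive in $T$. This proves (1).

Suppose that $w$ has a mate $m$. We claim that
\begin{itemize}
\item[(a)] $m$ is below the line $pc$,
\item[(b)] every point of $T_m$ between $c$ and $m$ is above $cm$, and
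\item[(c)] every point of $T_m\setminus\{m\}$ between $p$ and $w$ is above $pw$.
\end{itemize}
If $w>b$, then $w$ is the heir of $q$, and all three follow from Lemma \ref{lem:config}. If $w<b$, then $p,c,t,m,w$ are consecutive in $T_m$, and the lowest point $m$ is below $cw$. Since $t$ is above the line $pc$ and $w$ is below it, all three follow again.

Let $y<t'$ be the two points preceding $b'$ in $T_m$. The point $t'$ is red. By Observation \ref{obs:cup}, the points $y,t',b'$ are below the line $pc$.
\begin{itemize}
\item \emph{$y$ is blue.} Then $y,b',c,m$ is a cap, by Observation \ref{obs:hide} and (a). The points $t'$ and $p$ lie above it by (T1). By (b), it is a blue $4$-island.
\item \emph{$y$ is red.} Let $W=\{y,t',p,w\}$. The points $y,t',w$ are below the line $pc$, so $pw$ is an edge of the upper hull of $W$. By (c), no point of $T_m\setminus\{m\}$ between $p$ and $w$ lies in $CH(W)$. The points $y,t'$ are below the line $b'p$ by Observation \ref{obs:hide}. So is $w$, because $b'$ and $w$ are both below the line $pc$. Hence $b'\notin CH(W)$, and $W$ is a red $4$-island of the island $T_m\setminus\{m\}$.
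\end{itemize}
Both cases contradict (T3), so $w$ has no mate.

Finally, suppose that the family has a third highest member $w'$. The only points of $T_{w'}$ between $t$ and $q$ are then $b,w,w'$. By Observation \ref{obs:hide}, $\{t,w,w',q\}$ is a red island. This proves (2).
\end{proof}

\subsubsection{Completing the Proof of Proposition \ref{prop:color}}

Let $b_0$ be a blue point with both parents in $Q$. For as long as possible, let $q_i$ be the highest member of the family of $b_i$, and let $b_{i+1}$ be the mate of $q_i$. The parents of $b_{i+1}$ are $q_i$ and the parent of $b_i$ on the same side as $q_i$. So Lemma \ref{lem:family} applies to every $b_i$. It shows that the descendants of $b_0$ are the points $b_1,b_2,\ldots$ and the members of the families of $b_0,b_1,\ldots$.

Suppose that the family of $b_i$ has two members, and let $t$ be the parent in Lemma \ref{lem:family}(1). It is not one of the points $q_j$, since an heir of $q_j$ has no mate by Lemma \ref{lem:family}(2). So $t$ is a parent of $b_0$. It is not a parent of any $b_j$ with $j>i$. Hence at most two of the families have two members.

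Next suppose that seven successive families have exactly one member each. Four of these members lie on the same side of their blue parents, say on the right. Let $i<j<k<l$ be their indices. Then
\[
b_i,\ q_i,\ b_j,\ q_j,\ b_k,\ q_k,\ b_l
\]
are consecutive in $T$. In this list, each red point is followed only by its own descendants. By Observation \ref{obs:hide}, the four blue points form an island, which is impossible.

Thus at most $2+3\cdot6=20$ families are nonempty. So $b_0$ and its descendants number at most $21+22=43$. By Lemma \ref{lem:heir}, a red point with both parents in $Q$ then has at most $43+2=45$ descendants.

Now take any $50$ consecutive points of $Q$. The highest of them, $v$, has the other $49$ as descendants. So one parent of $v$ is a lid, and all points of $Q$ on that side of $v$ are descendants of $v$. By Observation \ref{obs:hide}, $v$ is a vertex of the upper hull of $Q$. Hence $Q$ is not deep. \hfill$\Box$

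\subsection{Proof of Proposition \ref{prop:pocket}}\label{sec:pocket}

We use the following auxiliary statement, which is proved in Section \ref{sec:avoid}.

\begin{proposition}\label{prop:avoid}
For every $k\ge2$, every sufficiently large point set has an avoiding pair $(A,B)$ with $|A|=|B|=k$.
\end{proposition}

We show that a large view without a deep pocket contains a large island with a positive fraction of its points in convex position. In such an island, the required pair can be constructed directly.

\begin{lemma}\label{lem:layers}
Let $T$ be a terrain with $n>21$ points in which every pocket has fewer than $M$ points. Then at least $(n-21)/(21M)$ points of $T$ are in convex position.
\end{lemma}

\begin{proof}
For a generic slope $\sigma$, let $h_1<\cdots<h_{21}$ be the $21$ points with the largest values of $y-\sigma x$. The points between $h_{10}$ and $h_{11}$, if there are any, form a pocket. So do the points between $h_{11}$ and $h_{12}$.

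As $\sigma$ runs through the real line, the set of $21$ points changes by one replacement at a time. After a replacement, the new median lies weakly between the old $h_{10}$ and $h_{12}$. So it moves by at most $M$ positions in $T$. The median travels from position $n-10$ to position $11$, and hence takes at least $(n-21)/M$ values.

Each median has only $20$ points above some line through it. It therefore lies in one of the first $21$ convex layers of $T$. One of these layers has the required size.
\end{proof}

\begin{lemma}\label{lem:convex}
For every $\gamma>0$, the conclusion of Proposition \ref{prop:pocket} holds for all sufficiently large sets $S$ that have at least $\gamma|S|$ points in convex position.
\end{lemma}

\begin{proof}
Suppose there is a sequence of counterexamples whose sizes tend to infinity. Passing to islands, we may assume that the hull of each $S$ has vertices $v_1,\ldots,v_h$ in cyclic order, with $h\ge\gamma|S|$ and $h\to\infty$. Indices are taken modulo $h$. Write $[a,b]=CH(\{v_a,\ldots,v_b\})$. This region is disjoint from the convex hull of the remaining vertices.

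The \emph{level} of a point of $S$ is the least $d$ such that the point lies in some $[a,a+d]$. Pass to a subsequence along which, for each $d$, the number of points of level $d$ divided by $h$ tends to a limit $\mu(d)$. Then $\sum_d\mu(d)\le1/\gamma$.

Let $R$ be a large constant, fixed below. Choose $i$ uniformly at random, and independently choose the integer $j-i$ uniformly between $R/4$ and $R/2$. For $1\le t\le R/10$, put
\[
Z(t)=CH\big([i-t,i+t]\cup[j-t,j+t]\big).
\]
All points of $S$ in $Z(t)$ have level at most $R$. A given point of level at most $R$ can lie in $Z(t)$ for only $O(R)$ values of $i$, which lie in an interval of length $O(R)$. So there are only $O(R)$ possible values of $i+j$. For each of them there are at most $2t+1$ possible values of $i$, because values that differ by more than $2t$ give disjoint regions. Hence the point lies in $Z(t)$ with probability $O(t/h)$, with an absolute implied constant.

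Since $\sum_d\mu(d)$ converges, there is $r(t)$, independent of $R$, such that the following event has probability at least $0.9$ once $h$ is large:
\begin{equation}\label{eq:level}
\text{every point of $S\cap Z(t)$ has level at most $r(t)$.}
\end{equation}
When \eqref{eq:level} holds, $S\cap Z(t)$ is contained in $[i-t',i+t']\cup[j-t',j+t']$, where $t'=t+r(t)$.

Put $t_0=25$ and $t_{s+1}=t_s+r(t_s)+10$ for $s=0,1,2$. Let $C_a=[a-t_3,a+t_3]$. The expected value of $|S\cap C_i|$, and likewise of $|S\cap C_j|$, is at most $(2t_3+1)/\gamma$. So with probability at least $0.8$, both are at most $D=10(2t_3+1)/\gamma$.

No line meets the hulls of three disjoint arcs of a convex polygon. Hence a line through two points of $C_i$ meets $C_j$ for only $O(t_3)$ values of $j$, and vice versa. So the probability that $S\cap C_i$ and $S\cap C_j$ have at most $D$ points each and are not mutually avoiding is $O(D^2t_3/R)$. Choose $R\ge10t_3$ so that this is less than $0.1$. Then for some $i,j$ these two sets are mutually avoiding and \eqref{eq:level} holds for $t_0,t_1,t_2$. The sets
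\[
A=S\cap Z(t_2)\cap C_i\qquad\text{and}\qquad B=S\cap Z(t_2)\cap C_j
\]
form an avoiding pair.

Consider the view of $A$ from $v_j$. For $s=0,1$, let $W_s$ be the run of consecutive points from $v_{i-t_s}$ to $v_{i+t_s}$. It lies in $Z(t_s)$, and hence in $[i-t_s-r(t_s),\,i+t_s+r(t_s)]$. Take a generic line that separates this region, for $s=1$, from the remaining vertices of the polygon. In the view, $W_1$ is below this line, and on each side of $W_1$ ten vertices of $A$ are above it. So $W_1$ lies in a pocket. The run $W_0$ has at least $51$ points, all strictly below the segment $v_{i-t_1}v_{i+t_1}$. Hence the pocket is deep. The same argument applies to the view of $B$ from $v_i$, a contradiction.
\end{proof}

To prove Proposition \ref{prop:pocket}, choose $M\ge100$ so that Lemma \ref{lem:convex} with $\gamma=1/100$ applies to all sets of at least $M$ points. Take an avoiding pair from Proposition \ref{prop:avoid}, with $k$ large in terms of $M$, and any $o\in B$ and $o'\in A$. If both views have deep pockets, we are done.

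Suppose that the view of $A$ has none. If it has a pocket with at least $M$ points, then at least one hundredth of them are vertices of the upper hull of the pocket. We then apply Lemma \ref{lem:convex} to the pocket, which is an island. Otherwise, Lemma \ref{lem:layers} allows us to apply Lemma \ref{lem:convex} to the island $A$, with $\gamma=1/(42M)$. \hfill$\Box$

\section{Proof of Proposition \ref{prop:avoid}}\label{sec:avoid}

Fix $k$, and let $\mathcal C$ be the class of point sets that have no avoiding pair with $k$ points on each side. This class is closed under taking islands, under small perturbations, and under projective maps that keep the convex hull bounded. Suppose, for a contradiction, that $\mathcal C$ contains arbitrarily large sets.

\subsection{Point Sets in Two Thin Strips}

\begin{lemma}\label{lem:strips}
There is no sequence $S_n\in\mathcal C$ with $|S_n|\to\infty$ in which half of the points satisfy $|x|\le\delta_n$ and the other half satisfy $|x-1|\le\delta_n$, where $\delta_n\to0$.
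\end{lemma}

\begin{proof}
Suppose there is such a sequence. We may assume that $S_n=\{p_1,\ldots,p_N\}$ has increasing $x$-coordinates. Call $i/N$ the \emph{rank} of $p_i$.

\smallskip
\emph{Step 1: The determinant formula.} This step is taken from Sarkar \cite[Sections 5 and 6]{Sarkar}. We repeat the argument, since it is stated there under other standing assumptions.

A \emph{cut} is the set $L$ of points below a nonvertical line. Its \emph{position} is $\pi(L)=N^{-1}\sum_{p_i\in L}(1,i/N)$. For $i<j$, let $L_{ij}$ be the set of points strictly below the line $p_ip_j$. Adding subsets of $\{p_i,p_j\}$ to $L_{ij}$ gives four cuts. Their positions span a parallelogram of area $(\beta-\alpha)/N^2$, where $\alpha<\beta$ are the ranks of the pair. These parallelograms form the standard zonotopal tiling dual to the line arrangement of $S_n$. The tiled convex polygons converge to the closure of
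\[
\Omega=\{(u,v):0<u<1,\ u^2/2<v<u-u^2/2\}.
\]

Let $f$ range over the continuous piecewise linear functions on $[0,1]$ with rational breakpoints and rational values there. Define $H_{n,f}(\pi(L))=N^{-1}\sum_{p_i\in L}f(i/N)$, and extend it affinely to each tile. On a tile with ranks $\alpha<\beta$,
\[
\nabla H_{n,f}=\frac{(\beta f(\alpha)-\alpha f(\beta),\ f(\beta)-f(\alpha))}{\beta-\alpha},
\qquad
\det(\nabla H_{n,f},\nabla H_{n,g})=\frac{f(\alpha)g(\beta)-f(\beta)g(\alpha)}{\beta-\alpha}.
\]
For each $f$, these gradients are bounded. Along a subsequence, every $H_{n,f}$ therefore converges locally uniformly to a Lipschitz function $H_f$ on $\Omega$.

We may also assume that the measures with mass $N^{-2}$ at each point $(\pi(L_{ij}),i/N,j/N)$ converge weakly to a measure $\nu$. The rank marginal of $\nu$ is Lebesgue measure on $\{\alpha<\beta\}$. The position marginal of $(\beta-\alpha)\nu$ is Lebesgue measure on $\Omega$. Hence $\nu=\nu_\omega\,d\omega$, where the $\nu_\omega$ are finite measures on $\{\alpha<\beta\}$.

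Gradients and Jacobian determinants are weakly continuous under uniform convergence with bounded Lipschitz constants \cite{Ball}. So for almost every $\omega$, all $H_f$ are differentiable at $\omega$, and
\begin{align}
\nabla H_f(\omega)&=\int(\beta f(\alpha)-\alpha f(\beta),\ f(\beta)-f(\alpha))\,d\nu_\omega,\label{eq:grad}\\
\det(\nabla H_f(\omega),\nabla H_g(\omega))&=\int\big(f(\alpha)g(\beta)-f(\beta)g(\alpha)\big)\,d\nu_\omega.\label{eq:jac}
\end{align}
The right side of \eqref{eq:grad} equals $\int f\,\xi\,d\rho$ for a finite measure $\rho$ on $[0,1]$ and a field $\xi$ of unit vectors, both depending on $\omega$. Substituting in \eqref{eq:jac} gives
\begin{equation}\label{eq:det}
d\nu_\omega(\alpha,\beta)=\det(\xi(\alpha),\xi(\beta))\,d\rho(\alpha)\,d\rho(\beta)\qquad(\alpha<\beta).
\end{equation}

\smallskip
\emph{Step 2: A consequence of $S_n\in\mathcal C$.} We show that there is $C=C(k)$ such that, for almost every $\omega$ and all adjacent rank intervals $F<G$,
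\begin{equation}\label{eq:charge}
\nu_\omega(F\times G)\le C\big(\nu_\omega(F\times F)+\nu_\omega(G\times G)\big).
\end{equation}
First let the endpoints be rational. The points with ranks in $F\cup G$ form an island. Consider its dual line arrangement, whose vertices correspond to pairs of points. Call a vertex \emph{ordinary} if its pair has one point in $F$ and one in $G$, and it is not an end of an unbounded edge.

Suppose that all vertices within graph distance $2k+5$ of some vertex are ordinary. The slopes of the two classes of lines lie in disjoint intervals, so the sides of a face switch class at most four times. Hence every face at a vertex within distance $2k$ is a quadrilateral, and the arrangement is a square grid there. This gives sets $A$ and $B$ of $k$ points, one from each class, with the following property. In the order of slopes around any point of $A$, the points of $B$ are consecutive among all points of the island, and vice versa. So $A$ and $B$ are mutually avoiding, and no triangle on $A\cup B$ contains any further point. This contradicts $S_n\in\mathcal C$.

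Therefore each vertex can be joined to a nonordinary vertex by a path of length at most $2k+5$. The degrees are at most four, so each vertex and each edge lies on a bounded number of these paths. Only $O(N)$ vertices are ends of unbounded edges. Give the vertex $\{p_i,p_j\}$ the position $\pi(L_{ij})$. When a line turns about $p_i$ through all slopes, every other point changes sides once. So the position has total variation $O(1)$ along each dual line, and the total displacement along all the paths is $O(N)$.

Summing a nonnegative Lipschitz function of the position over the pairs, dividing by $N^2$, and passing to the limit now gives \eqref{eq:charge} for rational endpoints. Dominated convergence extends it to all adjacent intervals, including single points.

\smallskip
\emph{Step 3: A consequence of $\delta_n\to0$.} Let $U=[0,1/2)$ and $V=(1/2,1]$. Fix $\omega$ such that the conclusions above hold, $\nu_\omega(U\times V)>0$, and $\nu_\omega$ gives no mass to pairs involving $0$, $1/2$, or $1$. We show that $\nu_\omega(U\times U)=0$ or $\nu_\omega(V\times V)=0$.

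Suppose that both are positive. By \eqref{eq:jac}, there are nonnegative $f,g$ supported in $U$ for which $\nabla H_f(\omega)$ and $\nabla H_g(\omega)$ are independent. The vectors whose inner products with these two gradients have opposite signs form a nonempty open cone $\Gamma_U$. Define $\Gamma_V$ in the same way. Choose independent vectors $e_1\in\Gamma_U$ and $e_2\in\Gamma_V$. Choose an integer $m$ with $me_1+e_2\in\Gamma_U$ and $e_1+me_2\in\Gamma_V$. The grid
\[
Z=\{ae_1+be_2: a,b\in\{0,\ldots,m\}\}
\]
is connected by steps in $\Gamma_U$, and it is also connected by steps in $\Gamma_V$.

Fix a small $\eta>0$, and let $n$ be large. For each $z\in Z$, take a line $\ell_z$ whose cut has position within $O(1/N)$ of $\omega+\eta z$. Let $s_z$ and $t_z$ be its heights at $x=0$ and $x=1$. Suppose that $z-z'\in\Gamma_U$. Then one of the two cuts has the larger $f$-weight and the other has the larger $g$-weight. So their intersections with the left strip are not nested. Hence $\ell_z$ and $\ell_{z'}$ are distinct and cross in $|x|\le\delta_n$, which gives $|s_z-s_{z'}|\le2\delta_n|t_z-t_{z'}|$. If $z-z'\in\Gamma_V$, the same holds with $s$ and $t$ exchanged.

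By connectedness, the diameters $\Delta_s$ and $\Delta_t$ of the two sets of heights satisfy
\[
\Delta_s\le2\delta_n|Z|\,\Delta_t\qquad\text{and}\qquad\Delta_t\le2\delta_n|Z|\,\Delta_s.
\]
For large $n$ both vanish. Then all the lines coincide, a contradiction.

\smallskip
\emph{Step 4: The contradiction.} This step follows the idea of \cite[Lemma 6.2]{Sarkar}. By symmetry, assume $\nu_\omega(V\times V)=0$. By \eqref{eq:det}, there is a unit vector $e$ with $\xi=\pm e$ at $\rho$-almost every point of $V$, and $\rho(V)>0$. Let $G\supseteq V$ be the largest interval with this property, and let $\tau$ be its left endpoint. Then $\nu_\omega(G\times G)=0$, so $G\ne[0,1]$.

Put $d\sigma=|\det(\xi,e)|\,d\rho$. For any interval $F$ immediately to the left of $G$, maximality gives $\sigma(F)>0$, and \eqref{eq:det} gives $\nu_\omega(F\times G)=\sigma(F)\rho(G)$. If $\tau\notin G$, then $F=\{\tau\}$ contradicts \eqref{eq:charge}. If $\tau\in G$, take $F=(\tau-\varepsilon,\tau)$. Unit vectors satisfy $|\det(\xi,\xi')|\le|\det(\xi,e)|+|\det(\xi',e)|$, so $\nu_\omega(F\times F)\le\sigma(F)\rho(F)$. Now \eqref{eq:charge} gives $\rho(G)\le C\rho(F)$, which fails for small $\varepsilon$.
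\end{proof}

\subsection{Accumulation Sets are Convex}

Compactify the plane by the circle of directions at infinity. Given a sequence $S_n\in\mathcal C$, we always pass to a subsequence along which the number of points in each set of a countable base converges, possibly to infinity. Let $\overline X$ be the set of points all of whose neighborhoods contain a number of points of $S_n$ that tends to infinity. Let $X=\overline X\cap\mathbb R^2$. The set $\overline X$ is closed, and a compact set disjoint from it contains a bounded number of points of $S_n$.

\begin{lemma}\label{lem:accum}
If $u\in X$ and $v\in\overline X$, then the segment or ray from $u$ to $v$ lies in $X$.
\end{lemma}

\begin{proof}
Suppose not. Choose coordinates in which $u=(0,0)$, the point $(1,0)$ is not in $X$, and $v$ lies further along the positive $x$-axis, possibly at infinity. For large $\lambda$, let $u'$ maximize $x-\lambda y^2$ on $X\cap\{x\le1\}$. The point $u'$ has $|y|\le\lambda^{-1/2}$, and hence $x<1$. At $u'$, the function $x-\lambda y^2$ has positive derivative in the direction of $v$. So a narrow cone with apex $u'$ around this direction contains no other point of $X$ near $u'$.

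Change coordinates so that $u'=(0,0)$, the point $v$ is on the $x$-axis beyond $(1,0)$, and $X$ misses $\{0<x\le1,\ |y|\le2x\}$. For small $\eta>0$, consider the island $S_n\cap\{|y|\le x+\eta\}$. The sizes of its left part $x<\eta$ and its right part $x>1$ tend to infinity. The size of its middle part stays bounded.

Bisect the left and right parts by a ham-sandwich line, and keep an open side that contains at most half of the middle part. After a bounded number of such steps, the middle part is empty. Delete extreme points until the two remaining parts have the same size, which still tends to infinity. The projective map
\[
(x,y)\longmapsto\frac{(x,y)}{x+\sqrt\eta}
\]
sends the two parts into the strips $|x|\le2\sqrt\eta$ and $|x-1|\le2\sqrt\eta$. Letting $\eta\to0$ along a diagonal sequence contradicts Lemma \ref{lem:strips}.
\end{proof}

\begin{lemma}\label{lem:plane}
There is a sequence in $\mathcal C$ with $X=\mathbb R^2$.
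\end{lemma}

\begin{proof}
Take $S_n\in\mathcal C$ with $|S_n|=2n$, and choose $n$ of its points whose convex hull has the least area. After an affine map, this hull has area $1$ and lies in a fixed disk $D$. So $X$ meets $D$.

Along a subsequence, the other $n$ points accumulate at some point of the compactified plane. If that point is at infinity, then $X$ contains a ray by Lemma \ref{lem:accum}, and so $X$ has a point outside $D$. In either case, the number of points in some fixed larger disk exceeds $n$ by an amount that tends to infinity.

If $X$ were contained in a line, all but a bounded number of these points would lie in any given thin strip around the line. Then $n$ points would have a convex hull of area less than $1$, which is impossible. So the convex set $X$ has an interior point. Magnifying about it by larger and larger factors and taking a diagonal sequence proves the lemma.
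\end{proof}

\subsection{Completing the Proof of Proposition \ref{prop:avoid}}

We now adapt the stretching argument of \cite{SSW}. Call a sequence in $\mathcal C$ \emph{good} if
\begin{itemize}
\item[(G1)] in every open cone with apex at the origin, the number of points of norm at least $1$ tends to infinity, and
\item[(G2)] the origin is not an interior point of $X$.
\end{itemize}
A good sequence has $X=\varnothing$. Indeed, by (G2), the closed convex set $X$ lies in a half-plane $\{z:\langle z,e\rangle\le0\}$. By (G1), $\overline X$ contains a point of the form $te$ with $0<t\le\infty$, and necessarily $t=\infty$. If $X$ were nonempty, it would contain a ray in the direction $e$, by Lemma \ref{lem:accum}. This is impossible. It follows that a fixed invertible linear map takes good sequences to good sequences.

We show by induction that, for every $j\ge1$, there is a good sequence in which $j$ points tend to the origin. For $j=1$, take the sequence of Lemma \ref{lem:plane}. Translate the point nearest to the origin onto the origin, and magnify until its nearest neighbor has norm $1$. The resulting sequence is good.

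Suppose the statement holds for $j$. If the norm of the $(j+1)$-st nearest point is unbounded, pass to a subsequence along which it tends to infinity, and shrink each set so that this norm becomes $1$. The sequence stays good, since only $j$ points lie in the open unit disk. So we may assume that the $(j+1)$-st nearest point converges and, after a rotation, that its limit lies on the $x$-axis.

Since $X=\varnothing$, along a subsequence the sets converge to a locally finite set. For each integer $m\ge1$, choose $\varepsilon_m>0$ so that all points of this limit in $[-m,m]\times[-\varepsilon_m,\varepsilon_m]$ lie on the $x$-axis. Apply the map $(x,y)\mapsto(x/m,\,y/\varepsilon_m)$, and take a sufficiently late member of the sequence. As $m\to\infty$, these sets form a sequence in which (G1) holds, $j+1$ points tend to the origin, and
\begin{equation}\label{eq:flat}
\text{all points in the square $(-1,1)^2$ lie within $o(1)$ of the $x$-axis.}
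\end{equation}
Property \eqref{eq:flat} implies (G2), which completes the induction.

Finally, take a diagonal sequence as $j\to\infty$. It satisfies (G1) and \eqref{eq:flat}, so it is good. But the origin belongs to its set $X$. This contradiction proves Proposition \ref{prop:avoid}. \hfill$\Box$

\section{Conclusions}

We have shown that every large bichromatic point set has four points of one color that a convex region separates from all the other points. The conjecture of Devillers et al.\ \cite{DHKS} remains open, as does the question on empty monochromatic pentagons in \cite{BDIMS}. It would also be of interest to find an explicit bound in Theorem \ref{thm:main}.

Part of the proof applies to the conjecture itself. If there is no monochromatic $4$-hole, then one view in Proposition \ref{prop:pocket} still satisfies (T1) and has no red open cup. Observations \ref{obs:cup} and \ref{obs:hide} and Lemma \ref{lem:support} remain valid. Nonconvex islands enter through the full strength of (T2) and in Lemmas \ref{lem:heir} and \ref{lem:family}. The conjecture would follow from a positive answer to the next question.

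\begin{question}
Consider $2$-colored terrains that have no monochromatic $4$-hole, no red open cup, and no two blue points that see each other. Is their size bounded?
\end{question}

\end{document}
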